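\documentclass[11pt,a4paper]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{framed}
\usepackage{enumitem}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}

\newcommand{\FS}{\textsc{Family Scheduling}}
\newcommand{\BB}{\textsc{Bounded Batching}}
\newcommand{\GC}{\textsc{Grid Constraints}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The complexity of minimising total completion time\\ on a single machine with batching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
There are two classical models of a machine that handles jobs in batches. In one, the jobs belong to families and each change of family requires a set-up. In the other, up to $b$ jobs run together and take as long as the longest of them. The complexity of minimising the \emph{total completion time} has been open in these models since 1989 and 1993 respectively. We resolve both questions. For the second model we give an exact algorithm for $n$ jobs with running time $n^{O(\log n/\log\log n)}$, so the problem is not NP-hard unless all of NP can be solved in quasi-polynomial time. We show that the order of this exponent is optimal under the Exponential Time Hypothesis, and that there is no polynomial-time algorithm unless $\mathrm{FPT}=\mathrm{W}[1]$. In the first model, by contrast, the problem is strongly NP-hard, even when set-up times are sequence-independent and no family has more than two jobs.
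\end{abstract}

\section{Introduction}

Grouping jobs into batches saves machine time, but it forces some jobs to wait for others. Without batching, the sum of the completion times on one machine is minimised by sorting the jobs~\cite{smith}. With batching we must also choose a partition of the jobs, and the number of parts is not prescribed. The survey of Potts and Kovalyov~\cite{survey} is organised around two models of this kind, which give the following decision problems.

\begin{framed}
\noindent \FS\ \ ($1\,|\,s_f\,|\sum C_j$)\\
\textit{Input:} Jobs with positive integer lengths, a partition of the jobs into families, an integer set-up time $s_f\geq 0$ for each family $f$, and a bound $C$.\\
\textit{Question:} The jobs run one at a time, and each run of consecutive jobs from family $f$ is preceded by a set-up of length $s_f$. Can the completion times sum to at most $C$?
\end{framed}

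\begin{framed}
\noindent \BB\ \ ($1\,|\,\text{p-batch},\,b<n\,|\sum C_j$)\\
\textit{Input:} Jobs with positive integer lengths $p_1\leq\dots\leq p_n$, a capacity $b$, and a bound $C$.\\
\textit{Question:} The jobs run in successive batches of at most $b$ jobs. A batch lasts as long as its longest job, and its jobs complete together. Can the completion times sum to at most $C$?
\end{framed}

Monma and Potts~\cite{monma} solved \FS\ in polynomial time for any fixed number of families, and Ghosh~\cite{ghosh} improved the running time. The problem is strongly NP-hard if a set-up time may also depend on the preceding family (see~\cite{ghosh}). For the version above, Divakaran and Saks~\cite{divakaran} gave a 2-approximation. Up to an additive constant, it is the minimum latency problem for the leaves of an edge-weighted tree of depth two; Sitters~\cite{sitters} proved minimum latency NP-hard on trees of unrestricted depth.

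\BB\ was introduced by Chandru, Lee and Uzsoy~\cite{clu1,clu2} as a model of burn-in ovens in semiconductor manufacturing. Hochbaum and Landy~\cite{hochbaum} gave an algorithm which is exponential only in the number of distinct lengths. Brucker et al.~\cite{brucker} solved the problem in time $O(n^{b(b-1)})$, and Poon and Yu~\cite{poon} obtained the bounds $n^{O(b)}$ and $n^{O(\sqrt n)}$. There is also a polynomial-time approximation scheme~\cite{cai}. The complexity of both problems is recorded as open in~\cite{survey}, and we know of no later resolution of either.

Here we classify both problems. Our positive result is an algorithm for \BB\ whose exponent is $O(\min\{\log b,\log n/\log\log n\})$. We then show that the exponent cannot be reduced to $o(\log n/\log\log n)$ under the Exponential Time Hypothesis (ETH). Assuming ETH, the problem is therefore neither in P nor NP-hard. We also show that \FS\ is strongly NP-complete with at most two jobs in each family; with one job in each family it is solved by sorting. Background on ETH and the class W[1] can be found in~\cite{cygan}.

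Our method comes from the proof by Meeks and Skerman~\cite{meeks} that maximising the modularity of a graph is W[1]-hard. That problem also asks for a partition into an unspecified number of parts. Their idea is to rate each part by its cost per unit of size, and then to add padding whose own partition is forced. The amount of padding decides which parts are cheapest, and it is tuned so that the objective exceeds a known bound by a weighted sum of squares, which vanishes only for an exactly balanced partition. For modularity the padding consists of isolated edges, and it controls a single number. In a schedule we can pad separately at each value of the per unit cost, and so control a whole function. We use this to make exponentially many partitions equally good, or nearly so, and encode a hard problem in the terms that remain.

\subsection{The cost function}

In both models a \emph{schedule} is a sequence of non-empty batches which partition the jobs, and its \emph{cost} is the sum of the completion times. We write $p(B)$ for the length of a batch $B$. In \FS\ a batch is a sequence of jobs from one family, and $p(B)$ includes the set-up. We allow consecutive batches from the same family, each with its own set-up, since this does not alter the optimum.

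Let $w(B)$ be the number of jobs in $B$ or in later batches. In \BB\ the cost is $\sum_B p(B)w(B)$. In \FS\ we subtract from this, for each job, the time between its completion and the end of its batch; this correction does not depend on the order of the batches. The \emph{per unit length} of $B$ is
\[ \rho(B)=p(B)/|B|, \]
and $W(r)$ denotes the number of jobs in batches with $\rho(B)>r$.

We need four facts. The first is Smith's rule~\cite{smith}, together with a known way of writing the resulting cost as a squared norm (see, for example, \cite{cole}).

\begin{fact}\label{fact:smith}
An order of a given set of batches is optimal if and only if $\rho$ is non-decreasing along it. For such an order,
\begin{align}
\sum_B p(B)w(B)&=\sum_B|B|p(B)+\sum_{\{B,B'\}}\min\{|B'|p(B),\,|B|p(B')\}\label{eq:pairs}\\
&=\frac12\sum_B|B|p(B)+\frac12\int_0^\infty W(r)^2\,dr,\label{eq:square}
\end{align}
where $\{B,B'\}$ ranges over unordered pairs of distinct batches.
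\end{fact}
\begin{proof}
If $B$ precedes $B'$ then the pair contributes $|B'|p(B)=|B||B'|\rho(B)$, which gives the rule and~\eqref{eq:pairs}. The integral is the sum of $|B||B'|\min\{\rho(B),\rho(B')\}$ over all ordered pairs, including those with $B=B'$.
\end{proof}

The other three facts concern \BB, and versions of them go back to~\cite{clu1,clu2}. A batch is \emph{full} if it has $b$ jobs. The \emph{profile} of a schedule is its sequence of pairs $(|B|,p(B))$, and this determines the cost.

\begin{fact}\label{fact:move}
In an optimal schedule, if $B$ is not full then no later batch contains a job of length at most $p(B)$.
\end{fact}
\begin{proof}
Moving such a job into $B$ completes it sooner and delays nothing.
\end{proof}

\begin{fact}\label{fact:sort}
Take any set of batches in an optimal schedule, and list their jobs in any order of non-decreasing length. These jobs can be redistributed, without changing the profile, so that each of the batches is an interval of the list.
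\end{fact}
\begin{proof}
Refill the batches from the list, shortest batch first, keeping their sizes. If the $i$ shortest batches held $s$ jobs, then the $i$th was at least as long as the $s$th job. So no batch becomes longer, and by optimality none becomes shorter.
\end{proof}

A \emph{block} is a set of $b$ jobs of equal length.

\begin{fact}\label{fact:block}
Given any disjoint blocks, every optimal schedule has the same profile as a schedule in which each of these blocks is a batch.
\end{fact}
\begin{proof}
We treat the blocks in turn, leaving alone those already made into batches. Let $G$ be the next block, with jobs of length $\tau$. Apply Fact~\ref{fact:sort} to the remaining batches, listing $G$ consecutively. Now every batch meeting $G$ has length $\tau$, except possibly for one longer batch $F$, which cannot contain all of $G$.

Let $B$ be the earliest batch of length $\tau$ meeting $G$. If there is another, then $B$ is full by Fact~\ref{fact:move}, and we exchange a job of $B\setminus G$ for a job of $G$ in the other batch. Repeating this, we either reach $B=G$ or find that $G$ meets just $B$ and $F$. In the second case the earlier of these two is full, again by Fact~\ref{fact:move}. If this is $B$, we exchange $B\setminus G$ with $F\cap G$. If it were $F$, then exchanging $F\setminus G$ with $B\cap G$ would swap the two lengths and reduce the cost. None of the exchanges we perform alters a size or lengthens a batch, so the profile is preserved.
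\end{proof}

\subsection{Notation and definitions}

Throughout, $n$ is the number of jobs, $L$ is the bit length of the input, and $[n]=\{1,\dots,n\}$. We write $\one_E$ for the indicator of a condition $E$. The words \emph{earlier} and \emph{later} refer to time, and \emph{shorter} and \emph{longer} to length.

In a schedule $B_1,\dots,B_m$ for \BB, \emph{moment} $\mu\in\{0,\dots,m\}$ is the time at which the first $\mu$ batches have been completed. A batch is \emph{pending} at moment $\mu$ if it has not been completed but some longer batch has. Adapting a term from~\cite{brucker}, we call a batch \emph{deferred} if it is pending at some moment.

\section{Positive results}

This section is devoted to our algorithm for \BB. The case $b=1$ is solved by Fact~\ref{fact:smith}, so we may assume that $2\leq b\leq n$, and also that $n\geq16$.

\begin{thm}\label{thm:alg}
\BB\ can be solved, and an optimal schedule found, in time $n^{O(\kappa)}L^{O(1)}$, where $\kappa=\min\{\log b,\ \log n/\log\log n\}$.
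\end{thm}

The proof has three steps. We first compare the per unit lengths of batches which are pending together. This shows that few batches are ever pending, and that whenever their number is large, the number of unfinished jobs is about to fall sharply. We deduce that an optimal schedule can be assembled one batch at a time, not necessarily in order of time, so that the assembled part always has a short description. Finally we search over these descriptions.

\subsection{Pending batches}

In this subsection and the next we assume that $p_1<\dots<p_n$. We fix an optimal schedule $B_1,\dots,B_m$ whose batches are intervals of $[n]$, as Fact~\ref{fact:sort} allows.

A deferred batch is not full, since otherwise its per unit length would be smaller than that of the longer batch before it. By Fact~\ref{fact:move}, the deferred batches therefore run in increasing order of length. The batches which are not deferred do so too, by definition. Let $R(B)\in[n]$ be one more than the number of jobs in batches later than $B$.

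\begin{lma}\label{lma:pair}
Suppose that $A$ and $B$ are pending at the same moment, and that $A$ is earlier than $B$. Then
\[ p(B)<b\rho(A),\qquad p(B)\rho(B)\geq4p(A)\rho(A),\qquad\text{and}\qquad \frac{R(B)}{R(A)}\leq1-\frac{\rho(A)}{\rho(B)}. \]
\end{lma}
\begin{proof}
Some batch $Q$ is earlier than $A$ and longer than $B$, so $p(B)<p(Q)\leq b\rho(Q)\leq b\rho(A)$. We also know that $p(A)<p(B)$. Suppose that the batches which run between $A$ and $B$ contain $x$ jobs and have total length $T$. By Fact~\ref{fact:smith}, $x\rho(A)\leq T\leq x\rho(B)$.

If $|A|+|B|>b$, fill $B$ with jobs from $A$ and let the two batches change places. The cost changes by at most
\[ |A|p(B)-bp(A)+x\big(p(B)-p(A)\big)-(b-|A|)T\ \leq\ (|A|+x)\big(p(B)-b\rho(A)\big)\ <\ 0. \]
Hence $|A|+|B|\leq b$, and $A\cup B$ is a feasible batch of length $p(B)$.

Running $A\cup B$ in the place of $A$ is no improvement, so
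\[ (|A|+x)\big(p(B)-p(A)\big)\geq|B|\big(p(A)+T\big)\geq|B|(|A|+x)\rho(A). \]
Thus $p(B)\geq(|A|+|B|)\rho(A)$, and $p(B)^2/|B|\geq4|A|\rho(A)^2$. This is the second inequality.

Running $A\cup B$ in the place of $B$ is no improvement either, so
\[ |A|\big(T+p(B)-p(A)\big)\geq p(A)\big(R(A)-1\big). \]
This gives $T+p(B)\geq\rho(A)R(A)$. As $T+p(B)\leq\rho(B)\big(R(A)-R(B)\big)$, the third inequality follows.
\end{proof}

Set $K=\lceil2\ln n/\ln\ln n\rceil$, and call a moment \emph{crowded} if more than $K$ batches are pending.

\begin{lma}\label{lma:crowded}
At most $1+\log_2b$ batches are pending at any moment. If $A_0,\dots,A_K$, in order of time, are pending at the same moment, then $R(A_K)\leq R(A_0)\,n^{-1/K}$.
\end{lma}
\begin{proof}
Suppose that $j\geq2$ batches are pending, the first being $A$ and the last $B$. By Lemma~\ref{lma:pair},
\[ 4^{j-1}\leq\frac{p(B)\rho(B)}{p(A)\rho(A)}\leq\frac{p(B)^2}{\rho(A)^2}<b^2, \]
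which proves the first statement.

For the second, note that $\rho(A_K)\leq p(A_K)<n\rho(A_0)$. The third inequality of Lemma~\ref{lma:pair} and the AM--GM inequality give
\[ \ln\frac{R(A_0)}{R(A_K)}\ \geq\ \sum_{i=1}^K\frac{\rho(A_{i-1})}{\rho(A_i)}\ \geq\ Kn^{-1/K}\ \geq\ \frac K{\sqrt{\ln n}}. \]
Since $\ln y\leq2y^{1/4}$ for all $y>0$, we have $K^2\geq(\ln n)^{3/2}$. So the last expression is at least $(\ln n)/K$.
\end{proof}

\subsection{Assembling an optimal schedule}

Rank the jobs from $1$ to $n$ in order of completion. Each batch then has an interval of jobs and an interval of ranks, both contained in $[n]$. An ordering of the batches has \emph{width} at most $d$ if, for each initial segment of the ordering, the set of its jobs and the set of its ranks are each a union of at most $d$ intervals.

Ahal and Rabinovich~\cite{ahal} used a measure of this kind for permutation pattern matching. The cells in the next proof are modelled on the staircase decomposition of a permutation made of two increasing sequences~\cite{albert}.

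\begin{lma}\label{lma:width}
The batches have an ordering of width at most $\min\{2+\log_2b,\ 3K+4\}$.
\end{lma}
\begin{proof}
Let $D(\mu)$ be the set of jobs completed at moment $\mu$. If $j$ batches are pending, then $D(\mu)$ is a union of at most $j+1$ intervals. So the order of time has width at most $2+\log_2b$, by Lemma~\ref{lma:crowded}.

For the other bound, cut the schedule at every moment which is not crowded; these include $0$ and $m$. We keep the resulting pieces in order of time, and reorder each piece internally. Let $\mathcal S=\{B_{\mu+1},\dots,B_{\mu'}\}$ be one piece.

Put $\mu_0=\mu$ and $\mu_1=\mu+1$. For $i\geq1$, if $\mu_i<\mu'$ then $\mu_i$ is crowded, and we let $\mu_{i+1}$ be the smaller of $\mu'$ and the index of the last batch pending at $\mu_i$. This process ends with $\mu_h=\mu'$ for some $h$. For $i\in[h]$ let $\mathcal Y_i=\{B_j:\mu_{i-1}<j\leq\mu_i\}$. If $2\leq i\leq h-1$, then $\mathcal Y_i$ contains every batch pending at $\mu_{i-1}$, so by Lemma~\ref{lma:crowded} the value of $R$ falls by a factor of at least $n^{1/K}$ within $\mathcal Y_i$. Hence $h\leq K+2$.

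Let $\theta_0=0$, and for $i\geq1$ let $\theta_i$ be the greatest length of a batch completed at moment $\mu_i$. Put $\mathcal F_1=\mathcal Y_1$. For $2\leq i\leq h$, divide $\mathcal Y_i$ into the set $\mathcal P_i$ of its batches pending at $\mu_{i-1}$ and the remainder $\mathcal F_i$. We call these sets \emph{cells}.

The batches of $\mathcal P_i$ are deferred. For $i\geq2$, each batch of $\mathcal F_i$ is followed by a shorter one, namely the last batch pending at $\mu_{i-1}$. It is therefore full, and so is not deferred. Thus the orders of time and of length agree on each cell.

Set $\mathcal X_i=\mathcal F_i\cup\mathcal P_{i+1}$, with $\mathcal P_{h+1}=\emptyset$. All lengths in $\mathcal X_i$ lie in $(\theta_{i-1},\theta_i]$. For $\mathcal P_{i+1}$ with $2\leq i<h$, this uses the fact that no batch is pending at both $\mu_{i-1}$ and $\mu_i$. As the sets $\mathcal X_i$ partition $\mathcal S$, each consists of all batches of $\mathcal S$ with length in the corresponding range.

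In the sequence of cells $\mathcal F_1,\mathcal P_2,\mathcal F_2,\dots,\mathcal P_h,\mathcal F_h$, the unions of neighbouring cells are $\mathcal X_1,\mathcal Y_2,\mathcal X_2,\dots,\mathcal Y_h$. We build an ordering of $\mathcal S$ by inserting one cell at a time. The new cell is interleaved with the previous one by length if their union is some $\mathcal X_i$, and by time if it is some $\mathcal Y_i$. This is possible because the two orders agree on the previous cell. The result orders every $\mathcal X_i$ by length and every $\mathcal Y_i$ by time.

Now take the first $\mu$ batches together with an initial segment of $\mathcal S$. Their ranks form at most $h+1$ intervals. Their jobs form a set $D(\mu)\cup(D(\mu')\cap I)$, where $I$ is a union of at most $h$ intervals, one for each $\mathcal X_i$. As neither $\mu$ nor $\mu'$ is crowded, this set is a union of at most $2(K+1)+h\leq3K+4$ intervals.
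\end{proof}

\subsection{The algorithm}

With Lemma~\ref{lma:width} in hand, the algorithm is a shortest path computation.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $d$ be the bound in Lemma~\ref{lma:width}. Even when some jobs have equal lengths, there is an optimal schedule whose batches are intervals and have an ordering of width at most $d$. To see this, apply the lemma to the lengths $p_j+j\eta$, where $\eta>0$ is so small that every optimal schedule for these lengths is optimal for the original ones.

Define an acyclic digraph whose vertices are the pairs $(X,Y)$ of subsets of $[n]$, each a union of at most $d$ intervals. There is an arc from the vertex $(X,Y)$ to the vertex $(X\cup I,Y\cup J)$ whenever $I$ and $J$ are intervals, disjoint from $X$ and $Y$ respectively, with $1\leq|I|=|J|\leq b$. Its weight is
\[ p_{\max I}\cdot(n+1-\min J), \]
which is $p(B)w(B)$ for a batch $B$ with jobs $I$ and ranks $J$.

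Any path from $(\emptyset,\emptyset)$ to $([n],[n])$ gives a schedule whose cost is the weight of the path: run the batches $I$ in the order of their intervals $J$. By the first paragraph, some such path gives an optimal schedule. The digraph has $n^{O(d)}$ vertices and arcs, and $d=O(\kappa)$.
\end{proof}

\begin{cor}
\BB\ is not NP-hard unless every problem in NP can be solved in quasi-polynomial time.
\end{cor}

\section{Hardness results}

We now turn to lower bounds. We begin with \FS, where the padding argument takes its simplest form.

\subsection{Family set-up times}

\begin{thm}\label{thm:family}
\FS\ is strongly NP-complete, even if every family has at most two jobs.
\end{thm}

We reduce from the following problem, which is strongly NP-complete~\cite[problem SP16]{garey}.

\begin{framed}
\noindent \textsc{Numerical 3-Dimensional Matching}\\
\textit{Input:} An integer $D$, in unary, and multisets $X,Y,Z$, each of $m$ integers from $[D-1]$.\\
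\textit{Question:} Can the $3m$ elements be divided into $m$ triples $(x,y,z)\in X\times Y\times Z$, each with $x+y+z=D$?
\end{framed}

Each candidate triple will become a family of two jobs, and splitting the family into two batches will correspond to using the triple. Families with a single job play the part of the isolated edges in~\cite{meeks}. We choose their numbers so as to complete the square in~\eqref{eq:square}.

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Membership of NP is clear. Given an instance of the matching problem, assign to elements $x\in X$, $z\in Z$ and $y\in Y$ the \emph{levels}
\[ \alpha=2x\in(0,2D),\qquad\beta=3D-z\in(2D,3D),\qquad\gamma=4D+2y\in(4D,6D). \]
Then $x+y+z=D$ if and only if $\alpha+\gamma=2\beta$. Let $F\leq m^3$ be the number of triples of elements with this property; we may assume that $F\geq1$. Set
\[ \Lambda=6D,\qquad M=\Lambda+2F+m,\qquad H=40FM\Lambda^3,\qquad r_l=Hl+\tfrac12l(l+1)\quad(0\leq l\leq\Lambda). \]
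Note that $r_l-r_{l-1}=H+l$.

For each of the $F$ triples, with levels $\alpha,\beta,\gamma$, create a family $f$ with set-up time
\[ s_f=r_\alpha+r_\gamma-2r_\beta=(\beta-\alpha)^2 \]
and two jobs, of lengths $r_\alpha-s_f>0$ and $r_\gamma-s_f$. If $f$ is split, its batches have per unit lengths $r_\alpha$ and $r_\gamma$. Otherwise its single batch has per unit length $r_\beta$. So splitting $f$ changes the number of jobs at per unit length $r_l$ by
\[ e_f(l)=\one_{l=\alpha}+\one_{l=\gamma}-2\cdot\one_{l=\beta}. \]
Let $e^*(l)$ be the number of elements of $X$ and $Y$ at level $l$, minus twice the number of elements of $Z$ at level $l$. The three ranges of levels are disjoint. Hence we have a yes-instance if and only if some set $S$ of these families satisfies $\sum_{f\in S}e_f=e^*$.

We now define the padding. Put
\[ G(l)=\begin{cases}\lfloor l/2\rfloor&\text{if }l<2D,\\0&\text{if }2D\leq l\leq4D,\\-\lfloor l/2\rfloor&\text{if }l>4D,\end{cases} \]
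and $h_l=G(l)-G(l-1)$, so that $|h_l|\leq2D$. Let $W_l^*=M(H-l)+h_l$ for $l\in[\Lambda]$, and $W^*_{\Lambda+1}=0$. Let $F_l$ be the number of two-job families with $\beta=l$. For each $l\in[\Lambda]$ add
\[ W_l^*-W_{l+1}^*-2F_l-e^*(l)\ \geq\ M-4D-2F-m\ \geq\ 0 \]
families, each with set-up time $1$ and a single job of length $r_l-1$. The number of jobs and all the numbers in the instance are polynomial in $m$ and $D$.

Let $\cost(S)$ be the least cost of a schedule in which $S$ is the set of split families. For $r_{l-1}\leq r<r_l$, such a schedule has
\[ W(r)=W_l^*+E_l(S),\qquad\text{where}\quad E_l(S)=\sum_{i\geq l}\Big(\sum_{f\in S}e_f(i)-e^*(i)\Big). \]

\begin{claim}\label{clm:square}
There are numbers $C_0$ and $\varepsilon_f$, independent of $S$, such that $|\varepsilon_f|\leq9M\Lambda^3$ and
\[ \cost(S)=C_0+\frac12\sum_{l=1}^\Lambda(H+l)E_l(S)^2+\sum_{f\in S}\varepsilon_f. \]
\end{claim}

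Let us first see how the theorem follows. We can compute $C_0$ by taking $S=\emptyset$ and applying Fact~\ref{fact:smith}. The last sum in the claim has absolute value less than $H/4$. In a yes-instance some $S$ makes every $E_l(S)$ vanish, and then $\cost(S)<C_0+H/4$. In a no-instance each $S$ has some non-zero integer $E_l(S)$, and so $\cost(S)>C_0+H/4$. We therefore take $C=C_0+H/4$.

\begin{proof}[Proof of Claim~\ref{clm:square}]
Define $\Psi(l)=\sum_{i=1}^l(H+i)W_i^*$. Expanding the square shows that
\[ \frac12\int_0^\infty W(r)^2\,dr=\text{constant}+\frac12\sum_l(H+l)E_l(S)^2+\sum_{f\in S}\big(\Psi(\alpha)+\Psi(\gamma)-2\Psi(\beta)\big), \]
where $\alpha,\beta,\gamma$ are the levels of $f$. Since $(H+i)W_i^*=MH^2+Hh_i+ih_i-Mi^2$, the value $\Psi(l)$ is within $2M\Lambda^3$ of $MH^2l+HG(l)$. Now $\alpha+\gamma=2\beta$, and $\alpha$ and $\gamma$ are even. So the term for $f$ in the last sum is within $8M\Lambda^3$ of $H(\alpha-\gamma)/2$.

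By~\eqref{eq:square}, the rest of the cost is $\frac12\sum_B|B|p(B)$, less the correction for jobs which complete before the end of their batch. The padding contributes a constant, and a split family contributes $(r_\alpha+r_\gamma)/2$. An unsplit family runs its shorter job first and contributes $2r_\beta-(r_\gamma-s_f)=r_\alpha$. Splitting $f$ thus adds $(r_\gamma-r_\alpha)/2$, which is within $\Lambda^2$ of $H(\gamma-\alpha)/2$. The two multiples of $H$ cancel, and what remains is $\varepsilon_f$.
\end{proof}

The theorem is now proved.
\end{proof}

\subsection{Bounded capacity}

Our last result shows that the dependence on $n$ in Theorem~\ref{thm:alg} is the right one.

\begin{thm}\label{thm:lower}
Unless ETH fails, \BB\ cannot be solved in time $n^{o(\log n/\log\log n)}L^{O(1)}$. Unless $\mathrm{FPT}=\mathrm{W}[1]$, it cannot be solved in polynomial time.
\end{thm}

The reduction starts from a problem on the directed grid with vertex set $[k]^2$. Its \emph{vertical} arcs are $(i,j)\to(i+1,j)$ and its \emph{horizontal} arcs are $(i,j)\to(i,j+1)$.

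\begin{framed}
\noindent \GC\\
\textit{Input:} Integers $k\geq2$ and $N\geq1$, and a table $\chi_{xz}:\{0,\dots,N\}^2\to\{0,1\}$ for each arc $x\to z$ of the grid.\\
\textit{Question:} Can the vertices be given values $u_x\in\{0,\dots,N\}$ so that $\chi_{xz}(u_x,u_z)=0$ for every arc?
\end{framed}

\begin{lma}\label{lma:reduction}
An instance of \GC\ can be transformed, in time $k^{O(k)}N^{O(1)}$, into an equivalent instance of \BB.
\end{lma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}, assuming Lemma~\ref{lma:reduction}]
\GC\ contains Marx's \textsc{Grid Tiling} problem, which is W[1]-hard with parameter $k$ (see~\cite{marx} and~\cite[Section~14.4]{cygan}). This gives the second statement.

For the first, recall that under ETH the 3-colourability of a graph on $v$ vertices cannot be decided in time $2^{o(v)}$~\cite{ipz}. Divide the vertices into sets $V_1,\dots,V_k$ of size at most $\lceil v/k\rceil$. Let the value at $(i,j)$ encode a colouring of $V_i$ and a colouring of $V_j$, so that $N<9^{\lceil v/k\rceil}$. We require the first colouring to be preserved along horizontal arcs and the second along vertical arcs. We also require that the two colourings agree if $i=j$, and that they make no edge between $V_i$ and $V_j$ monochromatic; these conditions can be included in the table of any arc at $(i,j)$. The constraints can be satisfied exactly when the graph is 3-colourable.

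With $k=\lceil\sqrt{v/\log v}\,\rceil$, the lemma produces an instance in time $2^{O(\sqrt{v\log v})}$. An algorithm with the stated running time would solve it in time $2^{o(v)}$.
\end{proof}

To prove Lemma~\ref{lma:reduction} we build gadgets which each have $N+1$ equally good states. The state of a gadget determines the sizes of two small batches, and the padding forces these batches to be deferred. They run among full batches of much longer jobs, whose exact lengths depend on the state of a different gadget. This is how two gadgets interact.

\begin{proof}[Proof of Lemma~\ref{lma:reduction}]
We use rational lengths, which can be scaled to integers at the end. We first construct a \emph{nominal} instance, depending only on $k$ and $N$, and then perturb it. Set
\[ g=200k^2,\qquad\lambda=g^{8k},\qquad q=N^3g^8,\qquad b=\lambda q,\qquad M=12k^2Nb. \]

\paragraph{The nominal instance.}
There is a \emph{gadget} for each vertex and each arc of the grid. A gadget $x$ has three parameters $a_x<t_x<c_x$, given in the following table, where $e=e(i,j)=16k(i+j)+4(j-i)$.
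\[
\begin{array}{l|ccc}
\text{gadget }x&a_x&t_x&c_x\\\hline
\text{vertex }(i,j)&3g^e&2a_x&3g^{e+6}\\
\text{vertical arc leaving }(i,j)&\lambda g^e&2a_x&\lambda g^{e+1}\\
\text{horizontal arc leaving }(i,j)&\lambda g^{e+6}&4a_x&\lambda g^{e+7}
\end{array}
\]
The gadget consists of three groups of jobs:
\begin{itemize}
\item a \emph{lower group} of $q$ jobs of length $a_x$;
\item a \emph{middle group} of $b$ jobs, one of each length $t_x(0),\dots,t_x(N-1)$ and $b-N$ of length $t_x(N)$;
\item an \emph{upper group} of $q$ jobs of length $c_x$.
\end{itemize}
The middle lengths will be chosen later, subject to
\begin{equation}\label{eq:middle}
t_x+a_x/g\ \geq\ t_x(0)>t_x(1)>\dots>t_x(N)=t_x.
\end{equation}
We call the lower and upper groups \emph{small}, and we call the jobs of the gadgets \emph{core} jobs.

All other jobs come in blocks. The \emph{padding} consists of $M/b$ blocks of length $\lambda P/2$ for each small group of length $P$, together with $M/b$ \emph{final} blocks of length $bg\max_xc_x$. The remaining blocks are \emph{sensors}. For $l\in[N]$, the $l$th \emph{lower sensor} and the $l$th \emph{upper sensor} of a gadget $x$ have lengths
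\[ \frac{b\,a_x}{q-l+\frac12}\qquad\text{and}\qquad\frac{b\,c_x}{q+l-\frac12} \]
respectively. For each arc $y$, from $x$ to $z$, we include the following sensors, and assign to each a \emph{host} gadget:
\begin{itemize}
\item the lower sensors of $x$ if $y$ is vertical, or the upper sensors of $x$ if $y$ is horizontal, with host $y$;
\item the lower and upper sensors of $y$, with host $z$.
\end{itemize}
There are at most $3k^2$ gadgets and $6k^2N$ sensors, which together contain at most $M$ jobs. Hence
\begin{equation}\label{eq:count}
n\leq(6k^2+2)M\leq7k^2M<gM/20,
\end{equation}
and in particular $n=k^{O(k)}N^{O(1)}$. The lengths have three properties.
\begin{enumerate}[label=(P\arabic*)]
\item The intervals $[a_x,c_x]$ are disjoint. If a small group has length $P$, then all shorter core jobs have length at most $5P/g$.
\item No interval $[t_y,t_y+a_y/g]$ meets an interval $[\lambda a_x,\lambda c_x]$ or contains the length of a block.
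\item The length of a sensor of $x$ with host $y$ lies in $(\lambda a_x,\lambda c_x)\cap(a_y,c_y)$, and no job outside the sensor has this length.
\end{enumerate}
To check these, associate with each vertex $x$ the two windows $[g^e,g^{e+8})$ and $[\lambda g^e,\lambda g^{e+8})$. All these windows are disjoint. The first contains $[a_x,c_x]$, with $t_x=6g^e$. It also contains $[\lambda a_y,\lambda c_y]$ for each arc $y$ entering $x$; this is $[g^{e+4},g^{e+5}]$ if $y$ is vertical and $[g^{e+2},g^{e+3}]$ if $y$ is horizontal. The second window contains $[\lambda a_x,\lambda c_x]$ and the gadgets of the arcs $y$ leaving $x$. For the vertical arc $\lambda a_x=3a_y$ and $t_y=2a_y$, and for the horizontal arc $\lambda c_x=3a_y$ and $t_y=4a_y$. Finally, each sensor of a gadget $x$ has length within ten per cent of $\lambda a_x$ or $\lambda c_x$, whereas padding blocks other than the final ones have lengths of the form $g^i/2$ or $3g^i/2$.

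\paragraph{Standard schedules.}
Let $\bu$ assign a \emph{state} $u_x\in\{0,\dots,N\}$ to each gadget. In a \emph{standard schedule for $\bu$}, each padding block and each sensor is a batch, and each gadget $x$ forms three batches:
\begin{itemize}
\item a \emph{lower batch} of length $a_x$, containing $q-u_x$ lower jobs;
\item a full \emph{middle batch} of length $t_x(u_x)$, containing the other $u_x$ lower jobs and the $b-u_x$ shortest middle jobs;
\item an \emph{upper batch} of length $c_x$, containing the remaining $q+u_x$ jobs.
\end{itemize}
The batches run in non-decreasing order of per unit length.

\begin{claim}\label{clm:standard}
The nominal instance has the following properties.
\begin{enumerate}[label=(\alph*)]
\item If~\eqref{eq:middle} holds, every optimal schedule has the profile of a standard schedule.
\item There are integers $w_x\geq M$ and $w_s$, independent of $\bu$ and of the choice in~\eqref{eq:middle}, such that the following holds in a standard schedule for $\bu$. The middle batch $B$ of $x$ has $w(B)=w_x$, and the $l$th lower or upper sensor $s$ of $x$ has
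\[ w(s)=w_s+u_x\one_{u_x<l}+\begin{cases}q\one_{u_x\geq l}&\text{if $s$ is a lower sensor,}\\q\one_{u_x<l}&\text{if $s$ is an upper sensor.}\end{cases} \]
\item In time polynomial in $n$ we can choose middle lengths, satisfying~\eqref{eq:middle}, for which all standard schedules have the same cost $C_0$.
\end{enumerate}
\end{claim}

We finish the reduction before proving the claim. Choose the middle lengths as in (c). Then every standard schedule is optimal for the nominal instance.

\paragraph{The perturbation.}
We will give each sensor $s$ a non-increasing function $d_s:\{0,\dots,N\}\to[0,5N]$, and each gadget $x$ a function $\psi_x:\{0,\dots,N\}\to\mathbb Q$. Lengthen $N$ jobs of $s$ by $\eta d_s(0),\dots,\eta d_s(N-1)$ respectively, and the others by $\eta d_s(N)$. Replace each length $t_x(u)$ by $t_x(u)+\eta\psi_x(u)$.

Let $Q$ be a common denominator of the nominal lengths, and choose $\eta>0$ so that every length changes by less than $1/(2n^2Q)$. Then jobs with different nominal lengths keep their order. Moreover, every cost changes by less than $1/(2Q)$, so an optimal schedule for the perturbed instance is also optimal for the nominal one.

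List the jobs by perturbed length. By Fact~\ref{fact:sort}, some optimal schedule for the perturbed instance consists of intervals of this list, and by (a) its nominal profile is standard. Conversely, Fact~\ref{fact:sort} applied to the nominal instance shows that every standard profile arises from a schedule consisting of such intervals.

Consider such a schedule, with states $\bu$, and a sensor $s$ of nominal length $\tau$ with host $y$. By (P2) and (P3), the batches of nominal length at most $\tau$ contain all but $u_y$ of the jobs of nominal length at most $\tau$. So the unique batch of nominal length $\tau$ has perturbed length $\tau+\eta d_s(u_y)$. In the same way, the middle batch of $x$ has perturbed length $t_x(u_x)+\eta\psi_x(u_x)$. No other batch changes in length. The perturbed optimum is therefore $C_0+\eta\min_\bu\Phi(\bu)$, where
\[ \Phi(\bu)=\sum_sw(s)\,d_s(u_{\mathrm{host}(s)})+\sum_xw_x\psi_x(u_x). \]

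Substitute the expression for $w(s)$ from (b). The terms $u_x\one_{u_x<l}$ contribute between $0$ and $6k^2N\cdot N\cdot5N<q$ in total. Each term $w_sd_s$ depends on a single state. By choosing the $\psi_x$ we can cancel these terms, and add any other functions of single states that we wish. It remains to choose the $d_s$ so that the coefficient of $q$ expresses the constraints. Let $y$ be an arc from $x$ to $z$.

For the sensors of $x$ with host $y$, take $d_s(v)=2(N-v)$. If $y$ is vertical, they contribute $2u_x(N-u_y)$ to the coefficient of $q$. If $y$ is horizontal, they contribute $2(N-u_x)(N-u_y)$. Write $\bar u_y=u_y$ in the first case and $\bar u_y=N-u_y$ in the second. Up to functions of single states, the contribution is then $(u_x-\bar u_y)^2$.

For the sensors of $y$, define $\chi$ by $\chi(u_y,u_z)=\chi_{xz}(\bar u_y,u_z)$. Give every upper sensor the function $2(N+1-v)$, and give the $l$th lower sensor the function
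\[ 2(N+1-v)+\chi(l,v)-\chi(l-1,v). \]
These functions are non-increasing and take values in $[0,5N]$. Together they contribute
\[ \chi(u_y,u_z)-\chi(0,u_z)+2N(N+1-u_z). \]

We can thus choose the $\psi_x$ so that $qV(\bu)\leq\Phi(\bu)\leq qV(\bu)+q-1$ for all $\bu$, where
\[ V(\bu)=\sum_{y:\,x\to z}\Big((u_x-\bar u_y)^2+\chi_{xz}(\bar u_y,u_z)\Big). \]
Now $V$ takes non-negative integer values, and it has a zero exactly when the grid constraints can be satisfied. So the bound $C=C_0+\eta(q-1)$ gives an equivalent instance. All the numbers involved have bit length polynomial in $n$, and can be computed in time polynomial in $n$.

Only Claim~\ref{clm:standard} is left to prove.

\begin{proof}[Proof of Claim~\ref{clm:standard}(a)]
Take an optimal schedule. By Facts~\ref{fact:block} and~\ref{fact:sort} we may assume, without changing its profile, that each padding block and sensor is a batch, and that the other batches are intervals in the sorted list of core jobs. We say that a core batch \emph{ends in} the group containing its last job in this list. Every core batch is earlier than the final blocks, so it has $w(B)\geq M$. We make two observations.

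\smallskip
\emph{(i) A batch ending in a small group contains fewer than $q/2$ jobs from other groups.}
Let the group have length $P$, and suppose that the batch has $j\leq q$ jobs from the group and $j'\geq q/2$ others. Make the $j'$ jobs a separate batch, and reorder the batches optimally. By (P1), the terms of~\eqref{eq:pairs} involving the new batch sum to at most $5nP/g$. No other term increases. The terms which pair the old batch with the padding for this group decrease by
\[ M\min\Big\{P,\frac{(j+j')P}{2q}\Big\}-M\frac{jP}{2q}\ \geq\ \frac{MP}4. \]
By~\eqref{eq:count} the cost has decreased, a contradiction.

It follows that such a batch has fewer than $3q/2$ jobs, and so is not full. By Fact~\ref{fact:move}, at most one batch ends in each small group.

\smallskip
\emph{(ii) At most one batch ends in the middle group of a gadget $x$.}
Suppose that several do. Together they contain at most $b$ jobs of this group, and fewer than $b$ other jobs, all of length at most $a_x$. Put the $b$ longest of these jobs (or all of them, if there are fewer) into the earliest of these batches, and the rest into the second earliest. Regard any batch left empty as having length zero. No value $w(B)$ increases. The earliest batch grows in length by at most $a_x/g$, and the second shrinks by at least $t_x-a_x\geq a_x$. So the cost changes by at most $na_x/g-Ma_x<0$, a contradiction.

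\smallskip
We now treat the gadgets in decreasing order of length. Suppose that the last upper job of $x$ is the last job of a batch $U$; this is certainly true for the longest gadget. By (i), $U$ consists of the upper group and $u<q/2$ middle jobs. By (ii), the batch $B$ preceding $U$ in the list contains the other $b-u$ middle jobs, and so at most $u$ lower jobs. The batch $A$ preceding $B$ in the list then contains all the remaining lower jobs, and $q/2<|A|<3q/2$. Hence
\[ \rho(B)\leq\frac{5a_x}{b-u}<\frac{2a_x}{3q}<\rho(A)<\frac{2a_x}q<\frac{2c_x}{3q}<\rho(U). \]
So $B$ is earlier than $A$, and $B$ is full by Fact~\ref{fact:move}. It therefore contains exactly $u$ lower jobs.

If $u>N$, we could move a job of length $t_x$ from $U$ to $B$, and a lower job from $B$ to $A$. This would change no length, and would reduce the cost because $A$ is earlier than $U$. Thus $u\leq N$.

Finally, let $x'$ be the next shorter gadget, if there is one. By (i), $A$ contains fewer than $q/2$ of its upper jobs, and the others lie in one batch $U'$, which ends in that group and is not full. By (P1), $\rho(U')<2c_{x'}/q\leq10a_x/(gq)<\rho(A)$. Fact~\ref{fact:move} now shows that $A$ contains no job of $x'$. So $A$, $B$ and $U$ are the three batches of state $u$, and the induction continues with $x'$.
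\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:standard}(b)]
The lower and upper batches of $x$ contain $2q$ jobs between them, and their per unit lengths lie in $I_x=[a_x/q,c_x/q]$. The intervals $I_x$ are disjoint by (P1), and all other batches have exactly $b$ jobs. By (P2), the range of possible per unit lengths of a middle batch meets no $I_x$ and contains the per unit length of no other batch. So the number of jobs completed after a middle batch is fixed. This number is at least $M$, because of the final blocks.

By (P3), a sensor $s$ of $x$ has per unit length in $I_x$, different from that of any other block. So all batches except the lower and upper batches of $x$ make a fixed total contribution to $w(s)$. The $l$th lower sensor is always earlier than the upper batch, and it is earlier than the lower batch exactly when $u_x\geq l$. The two batches then contribute
\[ (q+u_x)+(q-u_x)\one_{u_x\geq l}=q+q\one_{u_x\geq l}+u_x\one_{u_x<l}. \]
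The $l$th upper sensor is always later than the lower batch, and it is earlier than the upper batch exactly when $u_x<l$. In this case the contribution is $(q+u_x)\one_{u_x<l}$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:standard}(c)]
Consider~\eqref{eq:pairs} for a standard schedule. Let $\varphi_x(u_x)$ be the sum of the terms which involve the lower or upper batch of $x$, and involve no batch other than these two and the blocks. This function does not depend on the middle lengths.

The terms in which the middle batch of $x$ appears alone, or as the earlier of a pair, sum to $w_xt_x(u_x)$. In every remaining term the earlier batch has a fixed length, and the later one either has $b$ jobs or is one of a lower and upper pair, both later, with $2q$ jobs between them. The cost is therefore
\[ \text{constant}+\sum_x\big(\varphi_x(u_x)+w_xt_x(u_x)\big). \]

Up to a constant, $\varphi_x(u)$ is the least cost of ordering the blocks together with two batches of sizes $q-u$ and $q+u$ and lengths $a_x$ and $c_x$. In an optimal order the lower batch is the earlier of the two, and the upper batch completes by time $nc_x/q$. Passing from $u-1$ to $u$ transfers one unit of size from the lower batch to the upper one. Evaluating each of these two states in an order which is optimal for the other gives
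\[ 0<\varphi_x(u)-\varphi_x(u-1)\leq nc_x/q. \]
Now set $t_x(u)=t_x+\big(\varphi_x(N)-\varphi_x(u)\big)/w_x$. The cost is then independent of $\bu$. The values $t_x(u)$ are strictly decreasing, and by~\eqref{eq:count}
\[ t_x(0)-t_x\leq\frac{Nnc_x}{qM}\leq\frac{Ng^7a_x}q\leq\frac{a_x}g. \]
So~\eqref{eq:middle} holds.
\end{proof}

This establishes the claim, and with it the lemma.
\end{proof}

\section{Conclusions and Open Problems}

The two classical batching models behave differently for the total completion time. With family set-up times the problem is strongly NP-complete as soon as a family may contain two jobs. On a machine of bounded capacity it can be solved in time $n^{O(\log n/\log\log n)}L^{O(1)}$, and under ETH the exponent is optimal up to a constant factor.

Our reduction for \FS\ uses many different set-up times, and it leaves open the case in which all families have the same one. Our reduction for \BB\ uses lengths written in binary. We do not know whether that problem has a pseudo-polynomial algorithm or, if it does not, what the best exponent is when the lengths are polynomially bounded.

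\end{document}
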